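\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof by duality of large-scale regularity\\
for the optimal matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldman, Huesmann and Otto showed that on a large two-dimensional torus, the
optimal transport map from the uniform measure to a Poisson point process stays
close to a single translation at all scales above a random microscopic one. We
give a short and complete proof of this theorem. The new ingredient is an
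elementary proof of the harmonic approximation, valid in every dimension. We
compare the Brenier potential with a mollification of itself, and insert the
difference of their Legendre transforms, times a cutoff, into the push-forward
condition. This replaces the analysis of boundary fluxes and the construction of
a competitor on which the earlier proofs rest.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q_L:=[-\frac L2,\frac L2)^2$ and let $\mu$ be a Poisson point process of
unit intensity on $Q_L$, extended periodically to $\R^2$. We consider the
matching problem
\begin{equation}\label{eq:matching}
 \min\Big\{\int_{Q_L}|T-x|_{\rm per}^2\ :\
 T\#\frac{\mu(Q_L)}{L^2}\,dx=\mu\ \text{ on the torus}\Big\},
\end{equation}
where $|\cdot|_{\rm per}$ is the periodic distance. We identify the minimizer
$T$ with its lift to $\R^2$ (see Section~\ref{sec:OT}).

By the work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, sharpened by Ambrosio,
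Stra and Trevisan \cite{AST}, the cost per unit volume grows like $\log L$.
Goldman, Huesmann and Otto \cite[Theorem 1.1]{GHO} discovered that locally this
divergence is due to a translation alone. Theirs is the theorem we prove.

\begin{theorem}\label{theo:main}
There are $c>0$ and, for every dyadic $L\ge1$, a random variable $r_{*,L}\ge1$
with
\begin{equation}\label{eq:moment}
 \sup_L\EE\big[\exp(c\,r_{*,L}^2)\big]<\infty
\end{equation}
and the following property. If $r_{*,L}\ll L$, then there is
$x_L=x_L(\mu)\in Q_L$ with
\begin{equation}\label{eq:shift}
 |x_L|^2\les r_{*,L}^2\log^3\Big(\frac{L}{r_{*,L}}\Big)
\end{equation}
such that the minimizer $T$ of \eqref{eq:matching} satisfies
\begin{equation}\label{eq:main}
 \frac1{\ell^4}\int_{B_\ell(x_L)}|T-(x-x_L)|^2\les
 \frac{\log^3(\ell/r_{*,L})}{(\ell/r_{*,L})^2}
 \qquad\text{for all }\ 2r_{*,L}\le\ell\le L.
\end{equation}
\end{theorem}

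As in \cite{GHO}, $x_L$ will be the barycenter of the cell that $T$ sends to the
Poisson point nearest to the origin. The bound \eqref{eq:moment} is slightly
stronger than the one stated there, which has $r_{*,L}^2/\log(2r_{*,L})$ in place
of $r_{*,L}^2$.

The difficulty of Theorem~\ref{theo:main} lies in a deterministic statement: if
the displacement $T-x$ is small and the target is close to uniform, then $T-x$ is
close in $L^2$ to a harmonic gradient. The proof in \cite{GHO} follows the
variational method of Goldman and Otto \cite{GO}. It was extended to two
arbitrary measures in \cite{GHO2}, and then streamlined by Koch and Otto
\cite{KO}, whose version is the simplest we know of. The same method underlies
the recent work on $p$-costs \cite{K,GKT} and on boundary regularity \cite{CKX}.
For rough data it proceeds as follows. One selects a good radius, restricts the
data to the corresponding ball, and regularizes the flux of trajectories through
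its boundary. One then solves a Neumann problem, proves an almost-orthogonality
estimate, and constructs a competitor by means of the Benamou--Brenier formula.

The present proof contains none of these steps. Besides textbook analysis, it
uses Brenier's theorem, the upper bound on the expected matching cost, and
Gaussian concentration, all stated in Section~\ref{sec:prelim}. No regularity
result for optimal transport is assumed.

\subsection{Main ideas for the proof of Theorem \ref{theo:main}}

We keep the architecture of \cite{GHO}, which comes from homogenization
\cite{AL,AS}: a stochastic and a deterministic estimate are combined in an
iteration from the scale $L$ down to the scale $r_{*,L}$. Following \cite{GHO2},
we only translate the map at each step. The linear changes of variables of
\cite{GHO} are not needed.

\subsubsection{The stochastic part}

For dyadic $\ell\le L$, let $S_\ell$ be the Euclidean optimal map from
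$\frac{\mu(Q_\ell)}{\ell^2}\chi_{Q_\ell}$ to the restriction of $\mu$ to
$Q_\ell$, and set
\[
 Z_\ell:=\Big(\fint_{Q_\ell}|S_\ell-x|^2\Big)^{\frac12},
 \qquad\text{with }Z_\ell:=\ell\ \text{ if }\mu(Q_\ell)=0.
\]

\begin{theorem}\label{theo:stoch}
There are random variables $r_{*,L}\ge1$ satisfying \eqref{eq:moment} such that
\[
 Z_\ell^2\les r_{*,L}^2\log\Big(\frac{\ell}{r_{*,L}}\Big)
 \qquad\text{for all dyadic $\ell$ with }2r_{*,L}\le\ell\le L.
\]
\end{theorem}

The proof is a condensed form of the concentration argument of
\cite[Remark 4.7]{AST} and \cite{GHO}.

\subsubsection{The deterministic part}

Let $d\ge2$. Let $T=\nabla\psi$ and $S$ be gradients of finite convex functions
on $\R^d$. Suppose that for some Borel sets $\Omega,O\supset B_8$ and some
constant $\kappa>0$,
\begin{equation}\label{eq:same}
 T\#\chi_\Omega=\kappa\,S\#\chi_O\qquad\text{on }B_4.
\end{equation}
In the application, $T$ is the global matching and $S$ is a local one. We set
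\[
 E:=\int_{B_8}|T-x|^2\qquad\text{and}\qquad D:=\int_{B_8}|S-x|^2.
\]

\begin{theorem}\label{theo:det}
For every $\tau\in(0,1)$ there is $\eps=\eps(\tau,d)>0$ such that, if $E\le\eps$,
there is a function $\Phi$ with constant Laplacian in $B_1$ satisfying
\[
 \int_{B_1}|T-x-\nabla\Phi|^2\le\tau E+\frac D\eps
 \qquad\text{and}\qquad\int_{B_1}|\nabla\Phi|^2\le4E.
\]
\end{theorem}

This contains the harmonic approximation \cite[Proposition 1.5]{GHO}, see
Remark~\ref{rem:compare}. We do not treat two rough marginals as \cite{GHO2,KO}
do, since Theorem~\ref{theo:main} does not call for it.

Let $h$ be the mollification of $\phi:=\psi-\frac12|x|^2$ at a small fixed scale
$\delta$. Testing \eqref{eq:same} with the mollifier shows at once that
$\Delta h$ is almost constant. (Linearization in a weak topology also plays a role
in \cite{GHO2}.) The real issue is to exclude that the energy $E$ is carried by
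oscillations on scales below $\delta$. In other words, we know that $w:=\phi-h$
is small, $\|w\|_{L^2}\le\delta E^{\frac12}$, and we need that $\nabla w$ is
small. To this end we let $\Psi:=\frac12|x|^2+h$ and test \eqref{eq:same} once
more, with a cutoff of $\Psi^*-\psi^*$. The Fenchel--Young inequality is an
equality along $T$ and has the favorable sign along $S$. This gives the
Caccioppoli-type inequality
\[
 \int_{B_1}|\nabla w|^2\les D+E^{\frac12}\|w\|_{L^2(B_6)},
\]
which is all we need.

The coercivity of the Fenchel--Young gap of a smooth potential is a familiar tool
for the \emph{global} stability of optimal maps. It goes back to an argument of
Ambrosio reported by Gigli \cite{Gi}. The versions closest to ours are those of
H\"utter and Rigollet \cite[Proposition 10]{HR} and of Manole, Balakrishnan,
Niles-Weed and Wasserman \cite[Theorem 6]{MBNW}. Our contribution is to localize
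this argument and to take as smooth potential a mollification of the unknown one.
The errors caused by the cutoff then all carry the small factor $w$.

\subsection{Outline}

Section~\ref{sec:prelim} collects the classical inputs, a lemma on monotone maps,
and the proof of Theorem~\ref{theo:stoch}. Theorem~\ref{theo:det} is proved in
Section~\ref{sec:det}, and Theorem~\ref{theo:main} in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $X\les Y$ if $X\le CY$ with $C$ depending only on the dimension. The
hypothesis $X\ll Y$ means that $X\le Y/C$ for a sufficiently large such $C$.
Constants denoted $C_\delta$ may also depend on $\delta$ and may change from line
to line. The open ball of center $a$ and radius $R$ is $B_R(a)$, and
$B_R:=B_R(0)$. Averages are written $\fint$. We identify the indicator function
$\chi_\Omega$ with the measure $\chi_\Omega\,dx$.

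\subsection{The optimal transport problem}\label{sec:OT}

We use Brenier's theorem in two forms.
\begin{itemize}
\item The quadratic optimal map from a constant density on a bounded set to a
compactly supported measure of the same mass exists, is unique, and is the
gradient of a finite convex function on $\R^d$. Its cost is the squared
Wasserstein distance $W_2^2$ \cite[Theorem 2.12]{V}.
\item If $\mu\neq0$, problem \eqref{eq:matching} has a unique minimizer. It lifts
to $T=\nabla\psi$, where $\psi:\R^2\to\R$ is convex, $T-x$ is periodic,
$|T-x|=|T-x|_{\rm per}$ a.e., and $T\#dx=\frac{L^2}{\mu(Q_L)}\mu$ on $\R^2$
\cite{C,M}.
\end{itemize}
Since $S_L$ is admissible in \eqref{eq:matching}, we have
\begin{equation}\label{eq:start}
 \fint_{Q_L}|T-x|^2\le Z_L^2.
\end{equation}

The next lemma is a qualitative form of the $L^\infty$ bounds of \cite{GO,GHO2}.

\begin{lemma}\label{lem:short}
Let $T$ be the gradient of a finite convex function on $\R^d$, with
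$\int_{B_5}|T-x|^2\ll1$. If $T(x)$ is defined and one of the points $x$, $T(x)$
lies in $B_4$, then $|T(x)-x|<1$.
\end{lemma}

\begin{proof}
Let $y:=T(x)$ and suppose that $|y-x|\ge1$. Let $m$ be the point of the segment
$[x,y]$ at distance $\frac12$ from an endpoint lying in $B_4$. Then $m$ is at
distance at least $\frac12$ from both endpoints. Hence, for
$z\in B_{1/4}(m)\subset B_5$, the vectors $z-x$ and $y-z$ have length at least
$\frac14$ and make an angle at most $\frac\pi6$ with $y-x$. The monotonicity
inequality $(T(z)-y)\cdot(z-x)\ge0$ now gives
\[
 (T(z)-z)\cdot(z-x)\ge(y-z)\cdot(z-x)\ge\tfrac18|z-x|.
\]
Thus $|T(z)-z|\ge\frac18$ a.e.\ in $B_{1/4}(m)$, contrary to the hypothesis.
\end{proof}

\subsection{Concentration for the Poisson process}

We need two classical facts. First, if $X_1,\dots,X_n$, $n\ge2$, are independent
and uniform in the unit square $Q_1$, then (\cite{AKT}, see
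\cite[Theorem 1.1]{AST})
\begin{equation}\label{eq:AKT}
 \EE\Big[W_2^2\Big(\chi_{Q_1},\frac1n\sum_{i=1}^n\delta_{X_i}\Big)\Big]
 \les\frac{\log n}{n}.
\end{equation}
Second, if $Z$ is a $1$-Lipschitz function of a standard Gaussian vector, then
$\PP[Z\ge\EE Z+t]\le e^{-t^2/2}$ for $t>0$ \cite[Theorem 5.6]{BLM}. After
integration in $t$ this gives
\begin{equation}\label{eq:gauss}
 \EE\big[\exp\big(\tfrac14(Z-\EE Z)_+^2\big)\big]\le2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:stoch}]
\emph{Step 1.} We claim that for some universal $c>0$,
\begin{equation}\label{eq:onescale}
 \EE\big[\exp(cZ_\ell^2)\big]\le3\ell\qquad\text{for dyadic }2\le\ell\le L.
\end{equation}
Let $\EE_n$ be the expectation conditioned on $\mu(Q_\ell)=n$, where
$n\ge\ell^2/2$. Under this conditioning, $Z_\ell$ has the law of
$\ell\,W_2(\chi_{Q_1},\frac1n\sum_i\delta_{X_i})$. Thus
$(\EE_nZ_\ell)^2\les\log\ell$ by \eqref{eq:AKT}. By the triangle inequality for
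$W_2$, this expression is $\ell/\sqrt n$-Lipschitz in
$(X_1,\dots,X_n)\in\R^{2n}$. Each of the $2n$ coordinates can be written as
$F(\xi)-\frac12$, where $\xi$ is a standard Gaussian and $F$ is its distribution
function, which is $1/\sqrt{2\pi}$-Lipschitz. Since $\ell/\sqrt{2\pi n}\le1$, we
may apply \eqref{eq:gauss}. For $c\le\frac1{16}$ small enough we obtain
\[
 \EE_n\big[\exp(cZ_\ell^2)\big]\le2\exp\big(2c(\EE_nZ_\ell)^2\big)\le2\ell.
\]
The remaining event $\{\mu(Q_\ell)<\ell^2/2\}$ has probability at most
\[
 2^{\ell^2/2}\,\EE\big[2^{-\mu(Q_\ell)}\big]=(2/e)^{\ell^2/2}\le e^{-\ell^2/8}.
\]
Since always $Z_\ell^2\le2\ell^2$, it contributes at most $1$ to the expectation.
This proves \eqref{eq:onescale}.

\smallskip
\emph{Step 2.} Define $r_{*,L}\ge1$ by
\[
 \exp(c\,r_{*,L}^2):=e^c+\sum_{\ell\text{ dyadic},\ 2\le\ell\le L}
 \ell^{-2}\exp(cZ_\ell^2).
\]
By \eqref{eq:onescale} the expectation is at most $e^c+3$, which proves
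\eqref{eq:moment}. Keeping a single term of the sum gives
$Z_\ell^2\le r_{*,L}^2+\frac2c\log\ell$. We conclude because
$\log\ell\le r_{*,L}^2+\log(\ell/r_{*,L})$ and $\ell/r_{*,L}\ge2$.
\end{proof}

\section{The main regularity result}\label{sec:det}

In this section we prove Theorem~\ref{theo:det}. If $D>\eps E$, then $\Phi=0$ has
the required properties. We therefore assume throughout that
\begin{equation}\label{eq:small}
 E\le\eps\qquad\text{and}\qquad D\le\eps E.
\end{equation}
We fix a scale $\delta\in(0,1)$, to be chosen at the end, and take $\eps$
sufficiently small in terms of $\delta$ and $d$. The constants in $\les$ do not
depend on $\delta$.

Lemma~\ref{lem:short} applies to $T$ and to $S$, so both $T^{-1}(B_4)$ and
$S^{-1}(B_4)$ lie in $B_5$. Hence \eqref{eq:same} says that
\begin{equation}\label{eq:test}
 \int_{B_5}f(T)=\kappa\int_{B_5}f(S)\qquad\text{for every }f\in C_c(B_4),
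\end{equation}
where $f$ is extended by zero. We fix a cutoff $\eta\in C_c^\infty(B_3)$ with
$0\le\eta\le1$ and $\eta=1$ on $B_2$.

\subsection{The mollified potential}

Let $\phi:=\psi-\frac12|x|^2$, so that $\nabla\phi=T-x$. After adding a constant
to $\psi$, we have $\int_{B_8}\phi=0$. With a standard mollifier
$\rho_\delta\ge0$ supported in $B_\delta$, define on $\R^d$
\[
 h:=\rho_\delta*(\chi_{B_8}\phi),\qquad\Psi:=\tfrac12|x|^2+h,\qquad
 w:=\phi-h=\psi-\Psi,
\]
and put $H:=\nabla\Psi=x+\nabla h$ and $J:=\det\nabla H$. Since
$h=\rho_\delta*\phi$ on $B_7$, the usual properties of mollification give
\begin{equation}\label{eq:moll}
 \|\nabla h\|_{L^2(B_6)}\le E^{\frac12}\qquad\text{and}\qquad
 \|w\|_{L^2(B_6)}\le\delta E^{\frac12}.
\end{equation}
Putting the derivatives on $\rho_\delta$ and using Poincar\'e's inequality, we
also have
\begin{equation}\label{eq:C2}
 \sup_{\R^d}\big(|\nabla h|+|\nabla^2h|\big)\le C_\delta\|\phi\|_{L^2(B_8)}
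 \le C_\delta E^{\frac12}.
\end{equation}
For small $\eps$ it follows that
\begin{equation}\label{eq:convex}
 |H-x|\le1\qquad\text{and}\qquad\tfrac12Id\le\nabla^2\Psi\le2Id
 \qquad\text{on }\R^d.
\end{equation}
In particular, $H$ is a diffeomorphism of $\R^d$ with $0<J\le2^d$ and
$H^{-1}(B_5)\subset B_6$.

\begin{lemma}\label{lem:linear}
We have $\kappa\le2$ and, on $B_3$,
\[
 |\Delta h+\kappa-1|\le C_\delta(\eps E)^{\frac12}\qquad\text{and}\qquad
 |\kappa J-1|\les E^{\frac12}.
\]
\end{lemma}

\begin{proof}
Take $f\in C_c^\infty(B_4)$ in \eqref{eq:test} and expand both integrands around
$x$. This gives
\begin{equation}\label{eq:weak}
 \Big|\int\nabla f\cdot\nabla\phi-(\kappa-1)\int f\Big|
 \les E\sup|\nabla^2f|+\kappa D^{\frac12}\sup|\nabla f|.
\end{equation}
The choice $f=\eta$ yields $|\kappa-1|\les E^{\frac12}+\kappa D^{\frac12}$. Since
$D\le E\ll1$, we deduce first $\kappa\le2$ and then
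$|\kappa-1|\les E^{\frac12}$.

For $x\in B_3$ choose $f=\rho_\delta(x-\cdot)$. The left-hand side of
\eqref{eq:weak} is then $|\Delta h(x)+\kappa-1|$, and the first estimate follows
from \eqref{eq:small}. Finally, $|J-1-\Delta h|\les|\nabla^2h|^2\le C_\delta E$
by \eqref{eq:C2}. Hence, on $B_3$ and for small $\eps$,
\[
 |J-1|\le|\kappa-1|+C_\delta(\eps E)^{\frac12}\les E^{\frac12},
\]
which gives the second estimate.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:cacc}
There holds
\[
 \int_{B_1}|\nabla w|^2\les D+E^{\frac12}\|w\|_{L^2(B_6)}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} [Duality] Consider the continuous functions
\[
 \Psi^*(y):=\sup_{x\in\R^d}\big(x\cdot y-\Psi(x)\big),\qquad
 \psi^*(y):=\sup_{x\in B_6}\big(x\cdot y-\psi(x)\big),\qquad g:=\Psi^*-\psi^*.
\]
For $x\in B_6$ and $y\in\R^d$ we have $\psi^*(y)\ge x\cdot y-\psi(x)$, that is,
\begin{equation}\label{eq:FY}
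 g(y)\le w(x)+G(x,y),\qquad\text{where }G(x,y):=\Psi(x)+\Psi^*(y)-x\cdot y.
\end{equation}
By convexity of $\psi$, equality holds if $y=T(x)$. Next, write
\[
 G(x,y)=\sup_{v\in\R^d}\Big(v\cdot(y-H(x))
 -\big[\Psi(x+v)-\Psi(x)-v\cdot H(x)\big]\Big).
\]
By \eqref{eq:convex}, the square bracket lies between $\frac14|v|^2$ and $|v|^2$.
Therefore
\[
 \tfrac14|y-H(x)|^2\le G(x,y)\le|y-H(x)|^2.
\]
We use \eqref{eq:FY} as an equality at $(x,T(x))$, noting that $T-H=\nabla w$,
and as an inequality at $(H^{-1}(x),S(x))$. We obtain, a.e.\ in $B_5$,
\[
 g(T)\ge w+\tfrac14|\nabla w|^2\qquad\text{and}\qquad
 g(S)\le w\circ H^{-1}+|S-x|^2.
\]
Now take $f=\eta g$ in \eqref{eq:test}. Since $\eta(T)=1$ a.e.\ in $B_1$ by
Lemma~\ref{lem:short}, we find
\begin{equation}\label{eq:key}
 \frac14\int_{B_1}|\nabla w|^2\le\kappa D
 +\kappa\int_{B_5}\eta(S)\,w\circ H^{-1}-\int_{B_5}\eta(T)\,w.
\end{equation}

\smallskip
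\emph{Step 2.} [The cutoff errors] The function $\eta$ is Lipschitz, and a change
of variables gives $\|w\circ H^{-1}\|_{L^2(B_5)}\les\|w\|_{L^2(B_6)}$. By the
Cauchy--Schwarz inequality, replacing $\eta(S)$ and $\eta(T)$ by $\eta$ in
\eqref{eq:key} thus produces an error
$\les(D^{\frac12}+E^{\frac12})\|w\|_{L^2(B_6)}$. After this replacement, the last
two terms of \eqref{eq:key} become
\[
 \kappa\int\eta\,w\circ H^{-1}-\int\eta\,w
 =\int_{B_6}\Big(\kappa J\,\big(\eta(H)-\eta\big)+(\kappa J-1)\,\eta\Big)w.
\]
By Lemma~\ref{lem:linear}, the factor in front of $w$ is
$\les|\nabla h|+E^{\frac12}$ in absolute value. By \eqref{eq:moll}, the integral
is then $\les E^{\frac12}\|w\|_{L^2(B_6)}$. Since $D\le E$ and $\kappa\le2$, the
proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:det}]
Let $u$ be the Newtonian potential solving
$\Delta u=\chi_{B_1}(\Delta h+\kappa-1)$. The gradient of the fundamental
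solution is locally integrable, so Lemma~\ref{lem:linear} gives
$\sup_{B_1}|\nabla u|\le C_\delta(\eps E)^{\frac12}$. The function $\Phi:=h-u$
satisfies $\Delta\Phi=1-\kappa$ in $B_1$, and
$T-x-\nabla\Phi=\nabla w+\nabla u$. By Proposition~\ref{prop:cacc},
\eqref{eq:moll} and \eqref{eq:small},
\[
 \int_{B_1}|T-x-\nabla\Phi|^2\les(\delta+C_\delta\,\eps)E.
\]
Choosing first $\delta$ and then $\eps$ small makes the left-hand side at most
$\tau E$. The bound $\int_{B_1}|\nabla\Phi|^2\le4E$ follows by the triangle
inequality.
\end{proof}

\begin{remark}\label{rem:compare}\upshape
In \cite{GHO} the data term is $D':=W_2^2(\nu|_O,\kappa\chi_O)$, where
$\nu:=T\#\chi_\Omega$ and $\kappa:=\nu(O)/|O|$. If $S$ is the corresponding
optimal map, then \eqref{eq:same} holds and $\kappa D\le D'$. If moreover
$E+D'\ll1$, then Lemma~\ref{lem:short} and Chebyshev's inequality give
$|B_1|\le\nu(B_2)\le\kappa|B_3|+D'$. Hence $1\les\kappa$ and $D\les D'$. After a
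dilation by the factor $4$, Theorem~\ref{theo:det} therefore yields
\cite[Proposition 1.5]{GHO}.
\end{remark}

\section{Application to the optimal matching problem}\label{sec:app}

From now on $d=2$ and $T$ is the minimizer of \eqref{eq:matching}. For
$a\in\R^2$ and $R>0$ let
\[
 e(a,R):=\Big(\fint_{B_R(a)}|T-(x-a)|^2\Big)^{\frac12}.
\]

\subsection{One step of the iteration}

\begin{lemma}\label{lem:step}
There are universal constants $C_0\ge1$, $\eps_0>0$ and a dyadic
$\theta\le\frac1{32}$ with the following property. Let $1\le R\le L/2$ be dyadic,
with $\mu(Q_{2R})>0$. If $e(a,R)\le\eps_0R$, then there is $a'\in\R^2$ such that
\[
 |a'-a|\le C_0\,e(a,R)\qquad\text{and}\qquad
 e(a',\theta R)\le\tfrac14e(a,R)+C_0Z_{2R}.
\]
\end{lemma}

\begin{proof}
Lebesgue measure is translation invariant. Thus both $T(a+\cdot)\#dx$ and
$S_{2R}\#\chi_{Q_{2R}}$ are positive multiples of $\mu$ on $Q_{2R}\supset B_R$.
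With $\lambda:=R/8$, the maps
\[
 \widetilde T(x):=\lambda^{-1}T(a+\lambda x)\qquad\text{and}\qquad
 \widetilde S(x):=\lambda^{-1}S_{2R}(\lambda x)
\]
therefore satisfy \eqref{eq:same} with $\Omega=\R^2$, $O=Q_{16}$ and some
$\kappa>0$. For these maps,
\[
 \lambda^2E=|B_8|\,e(a,R)^2\qquad\text{and}\qquad\lambda^2D\les Z_{2R}^2.
\]
If $\eps_0$ is small in terms of $\theta$, Theorem~\ref{theo:det} applies with
$\tau=\theta^4$. Let $b:=\nabla\Phi(0)$ and $a':=a-\lambda b$. Since $\nabla\Phi$
is harmonic,
\[
 |b|+\sup_{B_{1/2}}|\nabla^2\Phi|\les E^{\frac12}.
\]
This proves the bound on $|a'-a|$. For small $\eps_0$ it also gives
$|b|\le\theta$, so that $B_{8\theta}(-b)\subset B_{9\theta}\subset B_{1/2}$.
Consequently
\begin{align*}
 \lambda^{-2}e(a',\theta R)^2&=\fint_{B_{8\theta}(-b)}|\widetilde T-x-b|^2\\
 &\les\frac1{\theta^2}\int_{B_1}|\widetilde T-x-\nabla\Phi|^2
 +\sup_{B_{9\theta}}|\nabla\Phi-b|^2
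 \les\theta^2E+\frac{D}{\theta^2\eps}.
\end{align*}
It remains to fix $\theta$ small, and then $\eps_0$ and $C_0$.
\end{proof}

\subsection{Quantitative bounds on $T$}

\begin{proof}[Proof of Theorem \ref{theo:main}]
\emph{Step 1.} [The setup] Let $r:=r_{*,L}$ be given by
Theorem~\ref{theo:stoch}, and set
\[
 \beta(R):=r\log^{\frac12}(R/r)\qquad\text{and}\qquad
 \gamma(R):=r\log^{\frac32}(R/r).
\]
Estimates \eqref{eq:shift} and \eqref{eq:main} amount to $|x_L|\les\gamma(L)$ and
$e(x_L,\ell)\les\gamma(\ell)$. By Theorem~\ref{theo:stoch} there is a universal
$C_1$ such that
\begin{equation}\label{eq:data}
 Z_{2R}\le C_1\beta(R)\qquad\text{for dyadic $R$ with }2r\le R\le L/2.
\end{equation}
We decrease $\eps_0$ so that $\eps_0\le\frac18$, and so that
Lemma~\ref{lem:short} applies to the rescaled map $\widetilde T$ above whenever
$e(a,R)\le\eps_0R$. Let $M:=4C_0C_1$, and fix a universal $A\ge1/\theta$ so large
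that
\begin{equation}\label{eq:A}
 C_0M\beta(R)\le C_0M\gamma(R)\le\eps_0R\qquad\text{for }R\ge Ar.
\end{equation}
The hypothesis $r\ll L$ is used in the form $L\ge2Ar$. Put $R_k:=\theta^kL/2$,
and let $K$ be the last index with $R_K\ge Ar$, so that $R_K\les r$. For $k\le K$,
\eqref{eq:data} and \eqref{eq:A} give $Z_{2R_k}<2R_k$, and hence
$\mu(Q_{2R_k})>0$. In particular $T$ is well defined.

\smallskip
\emph{Step 2.} [The iteration] We construct points $a_0:=0,a_1,\dots,a_K$ with
\begin{equation}\label{eq:induction}
 e(a_k,R_k)\le M\beta(R_k).
\end{equation}
For $k=0$ this holds because $e(0,L/2)\le2Z_L$ by \eqref{eq:start}. Suppose that
it holds for some $k<K$. By \eqref{eq:A}, Lemma~\ref{lem:step} applies. It
provides $a_{k+1}$ with $|a_{k+1}-a_k|\le C_0M\beta(R_k)$ and
\[
 e(a_{k+1},R_{k+1})\le\Big(\frac M4+C_0C_1\Big)\beta(R_k)
 =\frac M2\beta(R_k)\le M\beta(R_{k+1}).
\]
The last inequality holds since $R_{k+1}/r\ge1/\theta$, so that
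$R_k/r\le(R_{k+1}/r)^2$. This proves \eqref{eq:induction}. Summing the increments
and using $K-k\le\log(R_k/r)$, we also get
\begin{equation}\label{eq:drift}
 |a_K-a_k|\le C_0M\gamma(R_k)\le\tfrac18R_k\qquad\text{for }0\le k\le K.
\end{equation}

\smallskip
\emph{Step 3.} [The shift] Let $y_L$ be the almost surely unique point of $\mu$
nearest to the origin, and let $x_L$ be the barycenter of $T^{-1}(y_L)$. By
\eqref{eq:induction}, \eqref{eq:A} and Lemma~\ref{lem:short},
\[
 |T(a_K+x)-x|<\tfrac18R_K\qquad
 \text{whenever $x$ or $T(a_K+x)$ lies in }B_{R_K/2}.
\]
Applied to $x\in B_{R_K/8}$, this shows that $\mu(B_{R_K/4})>0$, so
$|y_L|<\frac14R_K$. Applied to the $x$ with $T(a_K+x)=y_L$, it then shows that
$T^{-1}(y_L)\subset B_{3R_K/8}(a_K)$. Hence $|x_L-a_K|\le\frac38R_K\les r$.
Together with \eqref{eq:drift} this gives
\begin{equation}\label{eq:xL}
 |x_L-a_k|\le\tfrac12R_k\qquad\text{and}\qquad|x_L-a_k|\les\gamma(R_k)
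 \qquad\text{for }0\le k\le K.
\end{equation}
The case $k=0$ shows that $x_L\in Q_L$ and proves \eqref{eq:shift}.

\smallskip
\emph{Step 4.} [Conclusion] Let $2r\le\ell\le L/4$, and let $k\le K$ be the last
index with $R_k\ge2\ell$. Then $R_k\les\ell$, by maximality if $k<K$ and by
$R_K\les r$ if $k=K$. By \eqref{eq:xL} we have
$B_\ell(x_L)\subset B_{R_k}(a_k)$. Therefore, by \eqref{eq:induction} and
\eqref{eq:xL},
\[
 e(x_L,\ell)\le\frac{R_k}{\ell}\,e(a_k,R_k)+|x_L-a_k|
 \les\gamma(R_k)\les\gamma(\ell).
\]
If instead $L/4<\ell\le L$, the periodicity of $T-x$, \eqref{eq:start},
\eqref{eq:data} and \eqref{eq:shift} give
\[
 e(x_L,\ell)\les Z_L+|x_L|\les\gamma(L)\les\gamma(\ell).
\]
This proves \eqref{eq:main}.
\end{proof}

\end{document}
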